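\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sT}{\mathsf{T}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Global convergence of Petviashvili's method]{Global convergence of Petviashvili's method and uniqueness of periodic waves in the fractional Korteweg--de Vries equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Le and Pelinovsky studied local convergence of the shifted Petviashvili method to periodic waves of the fractional Korteweg--de Vries equation with dispersion of order $\alpha\in(\log_2 3-1,2]$. We prove global convergence for all $\alpha\in(1/3,2]$ and all speeds $c>1$. The single-lobe wave is unique and non-degenerate, and it attracts, up to a translation, an open and dense set of initial guesses, which includes all nonnegative single-lobe functions. The threshold $1/3$ is sharp. We also prove the non-degeneracy conjecture of Natali, Le, and Pelinovsky for waves with zero mean, and show that the unshifted method is unstable at all speeds $c>1$ if $\alpha\le1$.
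\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Petviashvili's iteration \cite{Pet} is a standard way to compute travelling waves. Its convergence near a solitary wave was established in \cite{PS} under a spectral condition. In practice the method also converges from very poor initial guesses. A partial explanation was given in \cite{OSSS} for the Dirichlet problem, where a subsequence of the iterates was shown to approach some solution. Convergence of a regularized continuous-time analogue was proven in \cite{Hong}. For periodic waves the method works after a constant shift of the profile, which was proposed in \cite{AD} and analyzed in \cite{LP}.

We determine the global behavior of the shifted method for the fractional KdV equation
\[
U_t+2UU_x-(D^\alpha U)_x=0,\qquad D^\alpha:=(-\partial_x^2)^{\alpha/2},\quad 0<\alpha\le2 .
\]
All functions are real and $2\pi$-periodic, $H^s$ is the periodic Sobolev space, and $\langle f,g\rangle:=\frac1{2\pi}\int_{-\pi}^{\pi}fg\,dx$. Up to a Galilean transformation, the profile of a travelling wave solves
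\begin{equation}\label{ode}
\cL\psi=\psi^2,\qquad \cL:=c+D^\alpha,\quad c>0 .
\end{equation}
We call a function \emph{bell-shaped} if it is even and nonincreasing on $(0,\pi)$, and \emph{single-lobe} if, in addition, it is not constant. A \emph{single-lobe wave} is a smooth single-lobe solution of \eqref{ode}. The linearized operator is $\cH:=\cL-2\psi$. The shifted Petviashvili method is
\begin{equation}\label{T}
w_{n+1}=T(w_n),\qquad T(w):=\left(\frac{\langle \cL w,w\rangle}{\langle w^2,w\rangle}\right)^2\cL^{-1}(w^2),
\end{equation}
and an initial guess is \emph{admissible} if $\langle w_0^2,w_0\rangle\ne0$.

Theorem 1.2 of \cite{LP} states that for $c>1$ and $\alpha\in(\alpha_0,2]$, where $\alpha_0:=\log_2 3-1\approx0.585$, the single-lobe wave is unique and attracts nearby initial guesses, up to a translation. Our main result covers all energy-subcritical orders $\alpha\le 2$ and requires no closeness to the wave.

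\begin{theorem}\label{main1}
Let $\alpha\in(1/3,2]$, $c>1$, and $s\ge\alpha/2$.
\begin{enumerate}
\item[(i)] Equation \eqref{ode} has exactly one single-lobe wave $\psi$. It is positive, $\cH$ has one simple negative eigenvalue, and $\ker\cH=\operatorname{span}\{\psi'\}$. The wave is an asymptotically stable (up to a translation) fixed point of \eqref{T} in $H^s$.
\item[(ii)] For every admissible $w_0\in H^s$, the iterates \eqref{T} converge in every Sobolev norm to a nonzero solution of \eqref{ode}.
\item[(iii)] For an open and dense set of $w_0\in H^s$, the limit is a translate of $\psi$ and the convergence is geometric. This set contains every nonnegative single-lobe $w_0\in H^s$, for which the limit is $\psi$ itself.
\end{enumerate}
\end{theorem}

\begin{remark}
If $\alpha\le1/3$, there is no single-lobe wave with $c\ge1$, and if $\alpha\ge\alpha_0$, there is none with $c\le1$; see Corollary \ref{cor-range}. For $c<1$, the constant solution attracts an open set, because the nonzero eigenvalues of $T'(c)$ are $2c/(c+n^\alpha)<1$, $n\ge1$. An exceptional set in (iii) is unavoidable, because $T$ preserves $\pi$-periodicity. We make no claim for $\alpha>2$, where the maximum principle used below is lost.
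\end{remark}

The main difficulty is non-degeneracy. On the line it is proven with the help of scaling \cite{FL,FW}, which is not available on the circle. The cases $\alpha=1,2$ are explicitly solvable; see \cite{AT,AN}. The argument in the preprint version of \cite{LP} relies on Proposition 3.1 of \cite{HJ}, which was later shown in \cite{NLP} to fail for $\alpha<\alpha_0$ because of fold points. We do not use that proposition. For $\alpha>1/2$, non-degeneracy of energy minimizers at fixed momentum was obtained in \cite{HS}, where their uniqueness was left open.

The folds are removed in \cite{NLP} by passing to profiles with zero mean:
\begin{equation}\label{zero}
(\omega+D^\alpha)u=\Pi_0u^2,\qquad \Pi_0u=u,\qquad \Pi_0f:=f-\langle f,1\rangle .
\end{equation}
The continuation of these waves in $\omega$ is based there on a non-degeneracy assumption, which is conjectured to hold at the variational solutions for all $\alpha\in(1/3,2]$ and $\omega>-1$ \cite[Conjecture 1.6]{NLP}. Our second result proves the conjecture and classifies all single-lobe waves.

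\begin{theorem}\label{main2}
For every $\alpha\in(1/3,2]$ and $\omega>-1$, problem \eqref{zero} has exactly one smooth single-lobe solution $u$. It depends smoothly on $\omega$, and the kernel of $\Pi_0(\omega+D^\alpha-2u)$ on functions with zero mean is spanned by $u'$.
\end{theorem}

The unshifted method is obtained by replacing $\cL$ in \eqref{T} with $\cL_-:=D^\alpha-c$. It has the fixed point $\phi:=\psi-c$, provided that $\cL_-$ is invertible and $\langle\phi^2,\phi\rangle\ne0$. For $\alpha\in(\alpha_0,1]$, Theorem 1.1 of \cite{LP} gives instability of $\phi$ if $c$ is close to $1$ or if $c>2^\alpha$. The restriction on $c$ can be dropped.

\begin{theorem}\label{main3}
Let $\alpha\in(1/3,1]$ and $c>1$. Whenever the unshifted method is defined at $\phi$, its linearization at $\phi$ has a real eigenvalue larger than $1$.
\end{theorem}

The proofs are carried out in Fourier space, where the linearized iteration is a multiple of a Markov operator. Section \ref{sec2} shows, in particular, that the Fourier coefficients of a single-lobe wave form a moment sequence if $\alpha\le1$. Section \ref{sec3} shows that they are log-concave if $\alpha\ge1$. Either property yields a monotonicity of the Markov operator, from which we obtain its spectral gap and Theorem \ref{main1}. Theorems \ref{main2} and \ref{main3} are proven in Sections \ref{sec4} and \ref{sec5}.

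\section{Single-lobe waves of the fractional KdV equation}\label{sec2}

In this section $c>0$ and $\alpha\in(0,2]$ are arbitrary, unless stated otherwise.

\subsection{Positivity and symmetry}

We use two standard facts. The first is \emph{subordination}: for $0<\beta\le1$ and $t>0$, the functions $\lambda\mapsto e^{-t\lambda^\beta}$ and $\lambda\mapsto(c+\lambda^\beta)^{-1}$ are Laplace transforms of positive measures on $(0,\infty)$. The second is the \emph{Perron--Frobenius theorem} \cite[Section XIII.12]{RS}. Let $A$ be self-adjoint and bounded below in an $L^2$ space, with compact resolvent and with $e^{-tA}$ positivity improving, and let $V$ be a bounded real function. Then the lowest eigenvalue of $A+V$ is simple, its eigenfunction is positive a.e., and no other eigenvalue has a nonnegative eigenfunction.

By subordination, $\cL^{-1}$ and $e^{-t\cL}$ are positive superpositions of heat operators. Hence $\cL^{-1}$ preserves bell-shaped functions and has a kernel bounded below by a positive constant, so that every nonzero solution of \eqref{ode} is strictly positive. Moreover, $e^{-t\cL}$ is positivity improving on odd functions, which we identify with $L^2(0,\pi)$. Since $\cH\psi'=0$, every single-lobe wave has the following property:
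\begin{equation}\label{odd}
\text{on odd functions, }\ \cH\ge0\ \text{ and }\ \ker\cH=\operatorname{span}\{\psi'\}.
\end{equation}
The next lemma adapts the reflection argument of Pacella and Weth \cite{PW}.

\begin{lemma}\label{lem-sym}
Let $\chi$ be a smooth nonconstant solution of \eqref{ode} such that $\langle(\cL-2\chi)g,g\rangle\ge0$ whenever $\langle g,\chi^2\rangle=0$. Then a translate of $\chi$ is single-lobe.
\end{lemma}

\begin{proof}
Let $V_y(x):=\chi(y+x)+\chi(y-x)$, and let $g_y$ be the normalized lowest odd eigenfunction of $\cL-V_y$, positive on $(0,\pi)$. It is continuous in $y$, and $g_{y+\pi}=-g_y(\cdot+\pi)$. Thus $\langle g_y,\chi^2(\cdot+y)\rangle$ changes sign under $y\mapsto y+\pi$. After a translation, $\langle g_0,\chi^2\rangle=0$. Since $g_0^2$ is even, the lowest odd eigenvalue of $\cL-V_0$ equals $\langle(\cL-2\chi)g_0,g_0\rangle\ge0$. Therefore every odd element of $\ker(\cL-V_0)$ is a multiple of $g_0$.

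This applies to $z(x):=\chi(x)-\chi(-x)$, so that $0=\langle z,\chi^2\rangle=\frac12\langle z^2,V_0\rangle$ and $z=0$. It then applies to $\chi'$, which consequently has one sign on $(0,\pi)$.
\end{proof}

\subsection{Fourier coefficients of the periodic waves}

For a single-lobe wave $\psi=\sum_{n\in\Z}a_ne^{inx}$, we have $a_{-n}=a_n$, $a_0>0$, $a_1>0$, and
\begin{equation}\label{fourier}
m_na_n=B_n,\qquad m_n:=c+|n|^\alpha,\qquad B_n:=\sum_{k\in\Z}a_ka_{n-k}.
\end{equation}

\begin{lemma}\label{lem-pos}
Every single-lobe wave satisfies $a_n\ge a_{n+1}>0$ for $n\ge0$.
\end{lemma}

\begin{proof}
A smooth even function has the form $F(\cos x)$ with $F\in C^\infty[-1,1]$. For $k\ge1$, let $R_k$ map it to $\sin^k(x)F^{(k)}(\cos x)$. Let $A_k:=-\partial_x^2+k(k-1)\sin^{-2}x$ in $L^2(0,\pi)$, with the form domain $H^1_0(0,\pi)$. Differentiating Chebyshev's equation $k$ times gives $A_kR_k\cos nx=n^2R_k\cos nx$. Hence $R_k\cL^{-1}=G_kR_k$, where $G_k:=(c+A_k^{\alpha/2})^{-1}$. By the Leibniz rule, the functions $\varphi_k:=R_k\psi$ satisfy
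\[
\varphi_k=G_k\Big(2\psi \varphi_k+\sum_{j=1}^{k-1}\binom kj\varphi_j\varphi_{k-j}\Big).
\]
For $k\ge2$ the potential in $A_k$ is at least $2$, so that $0\le e^{-tA_k}\le e^{-2t}e^{-tA_1}$ in the sense of kernels. By subordination, $G_k$ preserves positivity and $G_1-G_k$ improves it.

We have $\varphi_1=-\psi'>0$ a.e. Suppose that $\varphi_1,\dots,\varphi_{k-1}\ge0$. The negative part of $\varphi_k$ then satisfies $\varphi_k^-\le G_k(2\psi \varphi_k^-)$. If it were nonzero, we would obtain the contradiction
\[
\int_0^\pi\psi \varphi_1\varphi_k^-\,dx<\int_0^\pi\psi \varphi_1\,G_1(2\psi \varphi_k^-)\,dx=\int_0^\pi\psi \varphi_1\varphi_k^-\,dx .
\]
Thus $\psi=F(\cos x)$, where $F$ and all its derivatives are nonnegative. By Bernstein's theorem on absolutely monotone functions \cite[Chapter IV]{Widder}, $\psi$ is a series in $(1+\cos x)^N$, $N\ge0$, with nonnegative coefficients. The Fourier coefficients $2^{-N}\binom{2N}{N+n}$ of these functions are nonnegative and nonincreasing in $n\ge0$, and so are the $a_n$. Strict positivity follows from $m_na_n\ge a_1a_{n-1}$.
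\end{proof}

\begin{lemma}\label{lem-moment}
If $\alpha\le1$, then for every single-lobe wave there is a positive measure $\nu$ on $[0,1]$ such that $a_n=\int t^{n-1}d\nu(t)$ for $n\ge1$.
\end{lemma}

\begin{proof}
Define $\sT_{jk}:=a_{j-k}$, $\Gamma_{jk}:=a_{j+k+1}$, and $\Gamma'_{jk}:=a_{j+k+2}$ for $j,k\ge0$. By the solution of the Stieltjes moment problem \cite[Chapter III]{Widder} and boundedness of $a_n$, it suffices to show that $\Gamma$ and $\Gamma'$ are positive semidefinite. Splitting the convolution in \eqref{fourier} gives
\begin{equation}\label{hankel}
m_{j+k+1}\Gamma_{jk}=(\sT\Gamma+\Gamma\sT)_{jk},\qquad
m_{j+k+2}\Gamma'_{jk}=(\sT\Gamma'+\Gamma'\sT)_{jk}+a_{j+1}a_{k+1}.
\end{equation}
For real symmetric Hilbert--Schmidt matrices $Y$, set
\[
Q_r(Y):=\sum_{j,k\ge0}m_{j+k+r}Y_{jk}^2-2\tr(\sT Y^2)\in(-\infty,\infty],\qquad r=1,2.
\]

\emph{Step 1: $Q_1\ge0$, with equality exactly on the multiples of $\Gamma$.} Identify an arbitrary Hilbert--Schmidt matrix $Y$ with the function
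\[
W_Y(x,y):=\frac2\pi\sum_{j,k\ge0}Y_{jk}\sin\big((j+\tfrac12)x\big)\cos\big((k+\tfrac12)y\big)\in L^2((0,\pi)^2).
\]
Multiplication of the entries by $m_{j+k+1}$ becomes $\mathcal M:=c+(\Lambda_x+\Lambda_y)^\alpha$, where $\Lambda_x$ and $\Lambda_y$ are square roots of $-\partial_x^2$ and $-\partial_y^2$ with mixed Dirichlet and Neumann conditions. Since $\alpha\le1$, two applications of subordination show that $e^{-t\mathcal M}$ is positivity improving. Multiplication by $\psi(x)+\psi(y)$ corresponds to $Y\mapsto(\sT-\Gamma)Y+Y(\sT+\Gamma)$. Hence the quadratic form of $\mathcal M-\psi(x)-\psi(y)$ equals $Q_1$ on symmetric matrices, and $W_\Gamma$ lies in the kernel of this operator by \eqref{hankel}. Summing the geometric series over $j+k+1=n$ yields
\[
W_\Gamma(x,y)=\frac1\pi\sin\frac x2\,\cos\frac y2\;\frac{\psi(x)-\psi(y)}{\cos x-\cos y}\ge0 .
\]
The claim now follows from the Perron--Frobenius theorem.

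\emph{Step 2: $Q_r(|Y|)\le Q_r(Y)$, where $|Y|:=(Y^2)^{1/2}$.} This is a matrix Beurling--Deny inequality, cf.\ \cite{AHK}. Write $Y=Y_+-Y_-$ and $|Y|=Y_++Y_-$, and let $E:=\operatorname{diag}(e^{-tj})$. Then
\[
\sum_{j,k}e^{-t(j+k)}\big(|Y|_{jk}^2-Y_{jk}^2\big)=4\tr(EY_+EY_-)\ge0,
\]
with equality at $t=0$. For $\alpha<1$, the formula $n^\alpha=C_\alpha\int_0^\infty(1-e^{-tn})t^{-1-\alpha}dt$ with $C_\alpha>0$ gives
$\sum(j+k+r)^\alpha|Y|_{jk}^2\le\sum(j+k+r)^\alpha Y_{jk}^2$. The case $\alpha=1$ follows by monotone convergence. The remaining terms of $Q_r$ depend only on $Y^2$.

\emph{Step 3.} By Steps 1 and 2, $|\Gamma|$ is a multiple of $\Gamma$. Since $\Gamma_{00}>0$, we get $\Gamma\ge0$. Next, $Q_2$ is positive definite by Step 1. By \eqref{hankel}, $\Gamma'$ is therefore the unique minimizer of $Q_2(Y)-2\sum Y_{jk}a_{j+1}a_{k+1}$. This functional does not increase under $Y\mapsto|Y|$, hence $\Gamma'=|\Gamma'|$.
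\end{proof}

From now on we write $\rho_n:=a_{n+1}/a_n$.

\begin{corollary}\label{cor-moment}
If $\alpha\le1$, then $(\rho_n)_{n\ge1}$ is nondecreasing, $(a_n)_{n\ge1}$ is convex, and
\begin{equation}\label{ratio}
\frac{a_{n+1-j}+a_{n+1+j}}{a_{n+1}}\le\frac{a_{n-j}+a_{n+j}}{a_n},\qquad 1\le j<n .
\end{equation}
\end{corollary}

\begin{proof}
The first two assertions follow from the Cauchy--Schwarz inequality for $\nu$. Let $q:=\rho_n\le1$. Since $t^j+t^{-j}$ decreases on $(0,1]$, we have
\[
\int(t^{n-1-j}+t^{n-1+j})(t-q)\,d\nu\le(q^{-j}+q^j)\int t^{n-1}(t-q)\,d\nu=0,
\]
which is \eqref{ratio}.
\end{proof}

\subsection{A Pohozaev identity}

As a substitute for scaling we use the conformal vector field $\sin(x)\partial_x$, as in identities of Kazdan--Warner type; see \cite{JLX}. For a single-lobe wave, put
\[
\zeta:=6\sin(x)\psi'+2\cos(x)\psi,\qquad \zeta_n=(3n-2)a_{n-1}-(3n+2)a_{n+1},
\]
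where the subscript denotes the Fourier coefficient. For $n\ge1$ and $k\ge0$, define
\[
\theta_n:=(3n-2)n^\alpha-(3n-1)(n-1)^\alpha,\qquad t_k:=\sum_{n>k}(\theta_n-c)a_na_{n-1}.
\]

\begin{lemma}\label{lem-poh}
We have $\sum_{n\in\Z}B_n\zeta_n=0$ and $t_0=0$. Moreover,
\begin{align}
\sum_{n>k}m_na_n\zeta_n&=(3k+2)m_ka_ka_{k+1}+t_k,&& k\ge0,\label{tail}\\
(\cH\zeta)_n&=(\theta_n-c)a_{n-1}+(\theta_{n+1}-c)a_{n+1},&& n\ge1.\label{Hzeta}
\end{align}
\end{lemma}

\begin{proof}
Note that $\theta_n-c=(3n-2)m_n-(3n-1)m_{n-1}$. Collecting the coefficients of $a_na_{n-1}$ gives \eqref{tail}. Since $\psi^2\zeta=2(\sin(x)\psi^3)'$, we have $\sum B_n\zeta_n=0$. By \eqref{tail} with $k=0$ and $\zeta_0=-4a_1$, this sum equals $2t_0$. Finally, \eqref{Hzeta} follows from $(2\psi\zeta)_n=(3n-1)B_{n-1}-(3n+1)B_{n+1}$ and \eqref{fourier}.
\end{proof}

\begin{lemma}\label{lem-theta}
We have $\theta_1=1$ and $\theta_2=2^{\alpha+2}-5$. If $\alpha\ge1$, then $\theta_n\ge(2n-1)n^{\alpha-1}$. If $\alpha\le1$ and $n\ge2$, then
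\begin{equation}\label{split}
\theta_n=\theta_n^*+\varepsilon_n,\qquad \theta_n^*:=(3\alpha-1)\int_{n-1}^nx^\alpha dx,\qquad
0\le\varepsilon_n\le\frac18,\qquad\sum_{j\ge2}\varepsilon_j\le\frac\alpha2,
\end{equation}
and $\theta_n\ge1$ implies $\theta_n<\theta_{n+1}<\theta_{n+2}<\cdots$.
\end{lemma}

\begin{proof}
For $\alpha\ge1$, use $(n-1)^\alpha\le(n-1)n^{\alpha-1}$. Let $\alpha\le1$, extend $\theta$ to real $x\ge2$, and set $y:=x-1$. Then $\theta_x=3(\alpha+1)\int_y^xr^\alpha dr-2(x^\alpha+y^\alpha)$. The error formula for the trapezoidal rule gives the splitting in \eqref{split} with
\[
\varepsilon_x=2\alpha(1-\alpha)\int_0^1r(1-r)(y+r)^{\alpha-2}dr\le\frac{\alpha(1-\alpha)}2\int_y^xr^{\alpha-2}dr,
\]
and the bounds follow. If $\theta_n\ge1$, then $(3\alpha-1)n\ge7/8$. In particular, $\alpha>1/3$ and $(1-\alpha)(2-\alpha)\le10/9$. We have
\[
\frac{d\theta_x}{dx}=\alpha\int_0^1(y+r)^{\alpha-1}\Big[3\alpha-1-2(1-\alpha)(2-\alpha)\frac{r(1-r)}{(y+r)^2}\Big]dr .
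\]
Since $(y+r)^2=((1-r)y+rx)^2\ge4r(1-r)x$, the bracket is at least $3\alpha-1-5/(9x)$, which is positive for $x\ge n$.
\end{proof}

\begin{corollary}\label{cor-range}
Let $\psi$ be a single-lobe wave. If $\alpha\le1/3$, then $c<1$. If $\alpha\ge\alpha_0$, then $c>1$. If $\alpha\le1$ and $c>1$, then $t_k>0$ for all $k\ge1$.
\end{corollary}

\begin{proof}
Since $t_0=0$, the speed $c$ is an average of the $\theta_n$ with positive weights. If $\alpha\le1/3$, then $\theta_n\le1/8$ for $n\ge2$. If $\alpha\ge\alpha_0$, then $\theta_2\ge1$ and $\theta_n>1$ for $n\ge3$. In the last case, $\theta_n-c$ starts negative and changes sign exactly once, so that $t_0=0$ implies $t_k>0$.
\end{proof}

\section{Proof of Theorem \ref{main1}}\label{sec3}

Let $X:=H^{\alpha/2}$ with the inner product $(f,g):=\langle\cL f,g\rangle$ and the norm $\|\cdot\|$. For a single-lobe wave, the operator $\cK v:=\cL^{-1}(\psi v)$ is compact, self-adjoint, and nonnegative in $X$. Its eigenfunctions are smooth, and
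\begin{equation}\label{HK}
\cK\psi=\psi,\qquad \cK\psi'=\tfrac12\psi',\qquad \langle\cH v,v\rangle=(v-2\cK v,v).
\end{equation}
The key step is the following spectral gap.

\begin{theorem}\label{gap}
Let $\alpha\in(1/3,2]$ and $c>1$. For every single-lobe wave, the spectrum of $\cK$ on the orthogonal complement of $\{\psi,\psi'\}$ in $X$ lies in $[0,1/2)$.
\end{theorem}

In view of \eqref{odd}, we have to show that an even solution of
\begin{equation}\label{eig}
\cK v=\lambda v,\qquad \lambda\ge\tfrac12,\qquad (v,\psi)=\sum_{n\in\Z}B_nv_n=0
\end{equation}
is zero. This is done in Sections \ref{sec31} and \ref{sec32}. Theorem \ref{main1} is deduced in Section \ref{sec33}.

\subsection{Case $\alpha\le1$}\label{sec31}

For later use in Section \ref{sec4}, we allow any $c>0$ and a change of the mean value. Let $\tilde a_n:=a_n$ for $n\ne0$, and let $\tilde a_0\ge a_1$ be arbitrary. Set $\tilde B:=\tilde a*\tilde a$ and $\tilde m_n:=m_n+2(\tilde a_0-a_0)$. Then
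\begin{equation}\label{frame}
\tilde B_n=\tilde m_na_n,\qquad(\cH v)_n=\tilde m_nv_n-2(\tilde a*v)_n,\qquad n\ne0 .
\end{equation}
Define a Markov operator $P$ by
\[
p_n(j):=\frac{\tilde a_j\tilde a_{n-j}}{\tilde B_n},\qquad (Pf)_n:=\sum_{j\in\Z}p_n(j)f_j .
\]

\begin{lemma}\label{lem-comp}
Let $\xi$ be a smooth even function with $\sum_{n\in\Z}\tilde B_n\xi_n=0$. Set
\[
h_k:=\sum_{n>k}\tilde B_n\xi_n,\qquad \gamma_k:=\sum_{n>k}a_n(\cH\xi)_n,\qquad k\ge0,
\]
and assume that all $h_k\ge0$. Let $v$ be smooth and even, $f_n:=v_n/\tilde a_n$, and $g_n:=f_{n+1}-f_n$. Suppose that, for some $\lambda\ge1/2$, we have $(Pf)_{n+1}-(Pf)_n=\lambda g_n$ at every $n\ge0$ with $h_n>0$. Then $\sum_{k\ge0}\gamma_kg_k^+\le0$, where $g^+:=\max(g,0)$.
\end{lemma}

\begin{proof}
For $n,k\ge0$, let $\Psi_{nk}:=\sum_{|j|>k}(p_{n+1}(j)-p_n(j))$. We claim that $\Psi_{nk}\ge0$ if $k\ne n$.

Let $k<n$. The quantities $p_n(0)=\tilde a_0/\tilde m_n$ and
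\[
p_n(j)+p_n(-j)=\frac{a_j}{\tilde m_n}\,\frac{a_{n-j}+a_{n+j}}{a_n},\qquad1\le j\le k,
\]
do not increase under $n\mapsto n+1$, by \eqref{ratio}. Since $p_n$ has total mass one, $\Psi_{nk}\ge0$.

Let $k>n$. For $j>k$, the quantity $p_n(j)+p_n(-j)=a_j(a_{j-n}+a_{j+n})/\tilde B_n$ does not decrease under $n\mapsto n+1$. Indeed, $(a_i)_{i\ge1}$ is convex, and $\tilde B_n$ is nonincreasing in $|n|$, being the convolution of two even sequences with this property. The claim is proven.

The quantities $h_k$, $\gamma_k$, and $\sum_{|j|>k}p_n(j)$ (for fixed $n$) are $\mathcal O(a_{k+1})$, whereas $a_{k+1}|g_k|\le|v_k|+|v_{k+1}|$ is summable. This justifies the following summations by parts. First,
\[
(Pf)_{n+1}-(Pf)_n=\sum_{k\ge0}\Psi_{nk}g_k .
\]
Second, if $F$ is the indicator of $\{|j|>k\}$, then \eqref{frame} gives
\[
\gamma_k=\frac12\sum_{n\in\Z}\tilde B_n\xi_n(F-2PF)_n=h_k-2\sum_{n\ge0}h_n\Psi_{nk}.
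\]
Since the off-diagonal entries of $\Psi$ are nonnegative, $\lambda g_n=(\Psi g)_n$ implies $\lambda g_n^+\le(\Psi g^+)_n$. Multiply by $2h_n$ and sum over $n$, using Tonelli's theorem off the diagonal and $|\Psi_{nn}|\le1$. This gives $2\lambda\sum h_ng_n^+\le\sum(h_k-\gamma_k)g_k^+$, and the lemma follows because $2\lambda\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gap} for $\alpha\le1$]
Take $\tilde a_0=a_0$ and $\xi=\zeta$. By Lemma \ref{lem-poh} and Corollary \ref{cor-range}, we have $h_k>0$ and $\gamma_k=t_k+t_{k+1}>0$ for all $k\ge0$. If $v$ is an even solution of \eqref{eig}, then $Pf=\lambda f$. Lemma \ref{lem-comp} applied to $v$ and $-v$ gives $g=0$. Hence $v$ is a multiple of $\psi$, and $v=0$.
\end{proof}

\subsection{Case $1\le\alpha\le2$}\label{sec32}

Log-concavity of the Fourier transform is a classical sufficient condition for non-degeneracy \cite{Albert,AN}, and it is verified in those works from explicit formulas for the waves. We first construct a log-concave solution of \eqref{fourier}, and then show that every single-lobe wave coincides with it. We write $\Delta^2m_n:=m_{n+1}-2m_n+m_{n-1}$.

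\begin{lemma}\label{lem-lc}
For $\alpha\in[1,2]$ and $c>1$, system \eqref{fourier} has a positive even solution with $1>\rho_0\ge\rho_1\ge\rho_2\ge\cdots$.
\end{lemma}

\begin{proof}
We need two properties of the symbol:
\begin{equation}\label{symbol}
0\le\Delta^2m_n\le\alpha n^{\alpha-2}\quad(n\ge1),\qquad
\Delta^2m_j\le\Big(\frac{n-1}{j-1}\Big)^{2-\alpha}\Delta^2m_n\quad(2\le j\le n).
\end{equation}
The first holds because $n^{2-\alpha}\Delta^2m_n=2\sum_{i\ge1}\binom{\alpha}{2i}n^{2-2i}$ has nonnegative terms and equals $2^\alpha-2\le\alpha$ at $n=1$. The second follows from $\Delta^2m_j=\alpha(\alpha-1)\int_{-1}^1(1-|r|)(j+r)^{\alpha-2}dr$.

\emph{Step 1: a fixed point.} Choose $\epsilon\in(0,\frac c{c+1})$ with $2c\frac{1-\epsilon^2}{1+\epsilon^2}\ge c+1$. To a point
\[
(\rho_0,\sigma_1,\sigma_2,\dots)\in\Big[\epsilon,\frac c{c+1}\Big]\times\prod_{n\ge1}\Big[0,\frac\alpha{n^2}\Big]
\]
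we assign the positive even sequence $a$ with the ratios $\rho_n=\rho_{n-1}/(1+\sigma_n)$, normalized by $B_0=ca_0$. The numbers $\mu_n:=B_n/a_n$ are continuous in the product topology, and $\mu_0=m_0$. Consider the map
\[
\rho_0\mapsto\rho_0+\mu_1-m_1,\qquad \sigma_n\mapsto\sigma_n+\Delta^2m_n-\Delta^2\mu_n,
\]
followed by the projection of each coordinate onto its interval. It has a fixed point by the Schauder--Tychonoff theorem. We show that $\mu_n=m_n$ for all $n$ at this point.

If $\mu_1>m_1$, then $\rho_0=c/(c+1)$, and $\mu_1\le B_0/a_1=c+1$ is a contradiction. If $\mu_1<m_1$, then $\rho_0=\epsilon$, so that $c\le a_0\frac{1+\epsilon^2}{1-\epsilon^2}$, and $\mu_1\ge2a_0\ge c+1$ is again a contradiction. Thus $\mu_1=m_1$. Assume by induction that $\mu_j=m_j$ for $0\le j\le n$, where $n\ge1$. We must prove that $\Delta^2\mu_n=\Delta^2m_n$.

Set $q:=\rho_{n-1}$, $q':=\rho_n$, $d_k:=a_k-qa_{k-1}$, and $d'_k:=a_k-q'a_{k-1}$. Then
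\begin{equation}\label{dd}
\sum_{k+l=n+1}d_kd'_l=B_{n+1}-(q+q')B_n+qq'B_{n-1}=a_{n+1}(\Delta^2\mu_n-\sigma_n\mu_n).
\end{equation}
Write the left-hand side as $I-E$, where $I\ge0$ is the sum over $1\le k,l\le n$. With $y_j:=a_ja_{n+j}$, the other terms give
\[
E=\sum_{j\ge0}y_j\big[(1-q\rho_j)(q'-\rho_{n+j})+(1-q'\rho_j)(q-\rho_{n+j})\big].
\]
We also use the nonincreasing sequence $O_i:=a_0+2\sum_{j\ge1}a_ja_{i+j}/a_i$, $i\ge0$, for which $O_0=c$.

\emph{Step 2: suppose that $\Delta^2\mu_n<\Delta^2m_n$.} Then $\sigma_n=\alpha/n^2$. Since $q,q'\ge\rho_{n+j}$, both $y_j(1-q\rho_j)$ and $y_j(1-q'\rho_j)$ are at most $y_j-y_{j+1}$. Also, $\rho_{i-1}-\rho_i=\sigma_i\rho_i\le\sigma_n\rho_n$ for $i\ge n$. Summation by parts gives
\[
E\le y_0(\rho_{n-1}-\rho_n)+2\sum_{j\ge1}y_j(\rho_{n+j-1}-\rho_{n+j})\le\sigma_na_{n+1}O_n\le c\,\sigma_na_{n+1}.
\]
By \eqref{dd} and \eqref{symbol}, $\Delta^2\mu_n\ge\sigma_n(m_n-c)=\alpha n^{\alpha-2}\ge\Delta^2m_n$, which is a contradiction.

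\emph{Step 3: suppose that $\Delta^2\mu_n>\Delta^2m_n$.} Then $\sigma_n=0$, $q=q'$, and $a_{n+1}\Delta^2\mu_n=I-E>0$. Moreover,
\begin{equation}\label{Elow}
E\ge2(1-q)\sum_{j\ge1}y_j(q-\rho_{n+j})=(1-q)a_{n+1}(O_n-O_{n+1})\ge0 .
\end{equation}
If $n=1$, then $I=d_1^2=0$, which is impossible. Let $n\ge2$. In the sums below, $k,l\ge1$ and $k+l=n+1$. The quantity $d_k/a_k=1-q/\rho_{k-1}\ge0$ satisfies
\[
\frac{d_k}{a_k}\le1-q\qquad\text{and}\qquad
\frac{d_k}{a_k}\le\sum_{i=k}^{n-1}\sigma_i\le\sum_{i=k}^{n-1}\frac{\alpha}{i^2-\frac14}=\frac{\alpha(l-1)}{(k-\frac12)(n-\frac12)} .
\]
By symmetry, $I=\frac2{n-1}\sum(l-1)d_kd_l=\frac2n\sum(k-\frac12)d_kd_l$. Inserting the first bound into the first expression and the second bound into the second, we get
\begin{equation}\label{Iup}
I\le\kappa Z,\qquad \kappa:=\min\Big\{\frac{1-q}{n-1},\frac{\alpha}{n(n-\frac12)}\Big\},\qquad Z:=2\sum(l-1)a_kd_l .
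\end{equation}
Let $N_i:=\sum_{j=1}^{i-1}a_ja_{i-j}/a_i=\mu_i-a_0-O_i$ for $i\ge1$. Symmetrization gives $Z=a_{n+1}[(n-1)N_{n+1}-nN_n]$. Since $N_1=0$, we have $N_i=(\mu_i-\mu_1)+(O_1-O_i)$, and therefore
\[
\frac Z{a_{n+1}}=A+(n-1)(O_n-O_{n+1})-(O_1-O_n),\qquad A:=\sum_{j=2}^n(j-1)\Delta^2\mu_j\ge0 .
\]
Together with \eqref{Elow} and \eqref{Iup}, this yields $\Delta^2\mu_n\le\kappa A$. On the other hand, by the induction hypothesis, \eqref{symbol}, and the trapezoidal bound for the concave function $x^{\alpha-1}$,
\[
\frac{A}{\Delta^2\mu_n}\le(n-1)^{2-\alpha}\sum_{i=1}^{n-1}i^{\alpha-1}\le\frac{(n-1)^2}\alpha+\frac{n-1}2\le\frac{n(n-1)}\alpha<\frac1\kappa .
\]
This contradiction completes the induction.
\end{proof}

Let $a$ be the sequence of Lemma \ref{lem-lc}. For $n,k\in\Z$, put
\[
p_n(k):=\frac{a_ka_{n-k}}{B_n},\qquad \Phi_{nk}:=\sum_{j>k}\big(p_{n+1}(j)-p_n(j)\big).
\]
The ratio $p_{n+1}(j)/p_n(j)=\rho_{n-j}B_n/B_{n+1}$ is nondecreasing and nonconstant in $j\in\Z$. This fact and the symmetry $p_n(k)=p_n(n-k)$ give
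\begin{equation}\label{efron}
\Phi_{nk}>0,\qquad \Phi_{nk}+\Phi_{n,n-k}=p_n(k),\qquad \Phi_{n,k-1}+\Phi_{n,n-k}=p_{n+1}(k),\qquad\sum_k\Phi_{nk}=\frac12 ,
\end{equation}
which is a form of Efron's monotonicity theorem \cite{Efron}.

\begin{lemma}\label{lem-same}
The Fourier coefficients $\bar a$ of any single-lobe wave with the same $c$ and $\alpha$ coincide with $a$.
\end{lemma}

\begin{proof}
Let $R_n:=\bar a_n/a_n>0$ and $z_n:=R_{n+1}/R_n$, and let $\bar p_n(k):=\bar a_k\bar a_{n-k}/(m_n\bar a_n)$. By \eqref{fourier} and \eqref{efron},
\[
R_n=\sum_kp_n(k)R_kR_{n-k},\qquad R_{n+1}=2\sum_k\Phi_{nk}R_{k+1}R_{n-k}.
\]
Thus $z_n=\sum_kQ_{nk}z_k$, where $Q_{nk}:=2\Phi_{nk}R_kR_{n-k}/R_n>0$. Since $Q_{nk}+Q_{n,n-k}=2\bar p_n(k)$, the rows of $Q$ sum to one.

We show that $z$ is constant by the usual Lyapunov function test for recurrence. For $n\ge1$ and $j\ge0$, Lemma \ref{lem-pos} gives $\bar p_n(-j)=\bar p_n(n+j)\le\bar a_j/m_n$. Hence
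\[
\sum_kQ_{nk}|k|-|n|\le\sum_k\bar p_n(k)\big(\max\{|k|,|n-k|\}-|n|\big)\le-1+\frac2{m_n}\sum_{j\ge0}(j+1)\bar a_j ,
\]
and the same bound holds for $n\le-1$ by symmetry. The right-hand side is negative for $|n|>N$ if $N$ is large. Consequently, for every $\epsilon>0$, the minimum of $z_n+\epsilon|n|$ can only be attained in $|n|\le N$. Letting $\epsilon\to0$, we see that $z$ attains its infimum. Since all $Q_{nk}>0$, the sequence $z$ is constant. As $z_{-1}z_0=1$, the sequence $R$ is constant, and $R=R^2$ gives $R=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gap} for $\alpha\ge1$]
By Lemma \ref{lem-same}, the wave satisfies \eqref{efron}. Let $v$ be an even solution of \eqref{eig}, and let $h_k:=\sum_{n>k}B_nv_n$. Then $h\in\ell^1(\Z)$ and $h_{-k-1}=-h_k$. Summation by parts gives
\[
\lambda h_k=\sum_{j>k}a_j(a*v)_j=\sum_nB_nv_n\sum_{j>k}p_n(j)=\sum_nh_n\Phi_{nk}.
\]
If $h\ne0$, then $h$ takes both signs, and \eqref{efron} implies $\lambda\sum|h_k|<\frac12\sum|h_n|$. This is impossible, hence $v=0$.
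\end{proof}

\subsection{Convergence of the iterations}\label{sec33}

Let $\alpha\in(1/3,2]$ and $c>1$. Multiplication is continuous from $H^s\times H^s$ to $H^r$ if $s>0$ and $r<\min\{s,2s-\frac12\}$. Therefore there is $\delta>0$ such that
\begin{equation}\label{smooth}
w\mapsto\cL^{-1}(w^2)\ \text{ is a continuous quadratic map }H^s\to H^{s+\delta}\ \text{ for all }s\ge\alpha/2 .
\end{equation}
In particular, solutions of \eqref{ode} in $X$ are smooth. For $w\in X\setminus\{0\}$, define
\[
J(w):=\langle w^2,w\rangle,\qquad S(w):=\frac{\cL^{-1}(w^2)}{\|\cL^{-1}(w^2)\|}.
\]
If $w_0$ is admissible, then $w_n>0$ for $n\ge1$, so that all iterates are defined. Since $T$ is homogeneous of degree zero, $e_n:=w_n/\|w_n\|$ satisfies $e_{n+1}=S(e_n)$ and $w_{n+1}=T(e_n)$. The fixed points of $S$ are the functions $e=\chi/\|\chi\|$, where $\chi=T(e)$ is a nonzero solution of \eqref{ode}. At such a point,
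\begin{equation}\label{dS}
S'(e)e=0,\qquad S'(e)z=2\cL^{-1}(\chi z)\quad\text{if }(z,e)=0 .
\end{equation}
By \eqref{smooth}, convergence of $e_n$ in $X$ implies convergence of $w_n$ in every Sobolev norm, and geometric rates and stability carry over in the same way. It is thus enough to study $S$ in $X$.

The next lemma combines the monotonicity found in \cite{OSSS} with the {\L}ojasiewicz argument for descent methods \cite{AMA}. We use the {\L}ojasiewicz--Simon inequality \cite[Chapter 11]{HaJe}: if $F$ is real-analytic near a critical point $e$ in a Hilbert space and its Hessian at $e$ is Fredholm, then $|F(y)-F(e)|^{1-\vartheta}\le C\|\nabla F(y)\|$ near $e$ for some $\vartheta\in(0,\frac12]$.

\begin{lemma}\label{lem-conv}
Every orbit of $S$ converges in $X$ to a fixed point.
\end{lemma}

\begin{proof}
Let $n\ge1$ and $\ell_n:=\|\cL^{-1}(e_n^2)\|$, so that $0<J(e_n)\le \ell_n\le C$. Since $J$ is convex on nonnegative functions,
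\[
J(e_{n+1})-J(e_n)\ge3\langle e_n^2,e_{n+1}-e_n\rangle=3\ell_n(e_{n+1},e_{n+1}-e_n)=\tfrac32\ell_n\|e_{n+1}-e_n\|^2 .
\]
Hence $\ell_n\ge J(e_1)$ and $\|e_{n+1}-e_n\|\to0$. By \eqref{smooth}, the orbit has a limit point $e$, which is a fixed point.

On the unit sphere, the gradient of $J$ at $e_n$ is $3\ell_n(e_{n+1}-(e_{n+1},e_n)e_n)$, whose norm is at most $C\|e_{n+1}-e_n\|$. The Hessian at $e$ is a compact perturbation of $-3J(e)\,\mathrm{Id}$, so the {\L}ojasiewicz--Simon inequality applies in an analytic chart. Let $\delta_n:=J(e)-J(e_n)$. If $\delta_n=0$, the orbit is stationary from that step on. Otherwise, as long as $e_n$ is near $e$,
\[
\delta_n^\vartheta-\delta_{n+1}^\vartheta\ge\vartheta\,\delta_n^{\vartheta-1}(\delta_n-\delta_{n+1})\ge C^{-1}\|e_{n+1}-e_n\| .
\]
Summing from an index at which $e_n$ is close enough to $e$, we see that the orbit stays near $e$ and has finite length.
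\end{proof}

For a single-lobe wave $\psi$, let $\mathcal O_\psi$ be the circle of translates of $\psi/\|\psi\|$, and let $\mathcal B_\psi\subset X$ be the set of points whose orbits converge to a point of $\mathcal O_\psi$.

\begin{lemma}\label{lem-local}
There is $\kappa<1$ such that, for every $y$ at a small distance $\epsilon$ from $\mathcal O_\psi$, we have $\|S^n(y)-e_*\|\le C\epsilon\kappa^n$ for some $e_*\in\mathcal O_\psi$ and all $n\ge0$. In particular, $\mathcal B_\psi$ is open.
\end{lemma}

\begin{proof}
If $e\in\mathcal O_\psi$ is nearest to $y$, then $(y-e,\partial_xe)=0$. By \eqref{dS}, Theorem \ref{gap}, and Taylor's formula, $\|S(y)-e\|\le\kappa\|y-e\|$ with a uniform $\kappa<1$. Hence $\operatorname{dist}(S^n(y),\mathcal O_\psi)\le\epsilon\kappa^n$ and $\|S^{n+1}(y)-S^n(y)\|\le2\epsilon\kappa^n$.
\end{proof}

\begin{lemma}\label{lem-unique}
There is exactly one single-lobe wave $\psi$, and the orbit of every nonnegative single-lobe function in $X$ converges to $\psi/\|\psi\|$.
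\end{lemma}

\begin{proof}
The set $\mathcal C\subset X$ of nonnegative single-lobe functions is convex and invariant under $S$. An orbit $e_n$ in $\mathcal C$ converges uniformly to a positive bell-shaped fixed point. Let $r_n:=\langle e_n,\cos\rangle/\langle e_n,1\rangle>0$. Since $e_n^2-2(\min e_n)e_n$ is bell-shaped, its first Fourier coefficient is nonnegative. For large $n$ this gives
\[
r_{n+1}\ge\frac{2c}{c+1}\,\frac{\min e_n}{\max e_n}\,r_n .
\]
If the limit were constant, then $r_n$ would tend to zero and would eventually increase, because $c>1$. Therefore the limit is a normalized single-lobe wave.

Distinct single-lobe waves are not translates of each other, because their first Fourier coefficients are positive. Thus the sets $\mathcal B_\psi\cap\mathcal C$ are disjoint, relatively open, and nonempty, and they cover the connected set $\mathcal C$. There is consequently exactly one of them.
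\end{proof}

The last lemma is an infinite-dimensional version of the avoidance of strict saddle points by gradient methods \cite{LSJR}.

\begin{lemma}\label{lem-dense}
The set $\mathcal B_\psi\cap H^s$ is dense in $H^s$ for every $s\ge\alpha/2$.
\end{lemma}

\begin{proof}
Let $e\notin\mathcal O_\psi$ be a fixed point of $S$. The operator $S'(e)$ is compact, self-adjoint, and nonnegative, and its largest eigenvalue $\lambda$ exceeds $1$. For the constant fixed point this holds because $2c/(c+1)>1$. For all others it follows from Lemmas \ref{lem-sym} and \ref{lem-unique}.

Let $\Pi$ be the orthogonal projection onto the eigenspace of $\lambda$, and let $\mathcal V:=\{z:\|\Pi z\|>\|z-\Pi z\|\}$. Since $S$ is $C^1$ and $\|S'(e)(1-\Pi)\|<\lambda$, there are $\lambda'>1$ and a closed ball $\mathcal U_e$ about $e$, of radius less than $1/2$, with the following property. If $y,\tilde y\in \mathcal U_e$ and $y-\tilde y\in\mathcal V$, then
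\[
S(y)-S(\tilde y)\in\mathcal V,\qquad\|\Pi(S(y)-S(\tilde y))\|\ge\lambda'\|\Pi(y-\tilde y)\| .
\]
Let $\mathcal W_e$ be the closed set of points whose orbits stay in $\mathcal U_e$. It follows that no difference of two points of $\mathcal W_e$ lies in the open cone $\mathcal V$.

The interiors of countably many balls $\mathcal U_e$ cover the fixed points outside $\mathcal O_\psi$. By Lemma \ref{lem-conv}, the complement of $\mathcal B_\psi$ in $H^s\setminus\{0\}$ is covered by countably many relatively closed sets $\{w:S^j(w)\in \mathcal W_e\}$, $j\ge1$. By Baire's theorem, it remains to show that they have empty interior.

Otherwise, one of them has an interior point $w$ which is a trigonometric polynomial. The range of $(S^j)'(w)$, and hence its closure, is disjoint from $\mathcal V$. For any $y$ that is nonzero a.e., the map $z\mapsto\cL^{-1}(yz)$ from $H^s$ to $X$ has dense range, since $(\cL^{-1}(yz),\xi)=\langle z,y\xi\rangle$. Thus $S'(y)$ has dense range in $S(y)^\perp$, and $S'(y)y=0$. By the chain rule, the range of $(S^j)'(w)$ is dense in $y^\perp$ for $y:=S^j(w)\in \mathcal U_e$. If $z=\Pi z$ is a unit vector, then $|(z,y)|=|(z,y-e)|<1/2$, so that $z-(z,y)y\in y^\perp\cap\mathcal V$. This is a contradiction.
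\end{proof}

Part (i) of Theorem \ref{main1} follows from Lemma \ref{lem-unique}, Theorem \ref{gap}, \eqref{HK}, and Lemma \ref{lem-local}. Part (ii) follows from Lemma \ref{lem-conv}. Since admissible functions form an open and dense subset of $H^s$, part (iii) follows from Lemmas \ref{lem-local}--\ref{lem-dense}. \qed

\section{Proof of Theorem \ref{main2}}\label{sec4}

Let $u$ be a smooth single-lobe solution of \eqref{zero}, and set
\[
b:=\langle u,u\rangle,\qquad c:=\sqrt{\omega^2+4b},\qquad a_0:=\tfrac12(c-\omega).
\]
Then $\psi:=u+a_0$ is a single-lobe wave, possibly with $c\le1$. We have $\cH=\omega+D^\alpha-2u$, $\cH u=-u^2-b$, and
\begin{equation}\label{bbeta}
b=2\sum_{n\ge1}a_n^2=a_0(c-a_0),\qquad \beta:=2\sum_{n\ge1}a_na_{n+1}=(\omega+1)a_1 .
\end{equation}
All Fourier coefficients of $u^2$ are positive by Lemma \ref{lem-pos}. For $k\ge1$, let $\tau_k:=\sum_{n>k}(\theta_n-\omega)a_na_{n-1}$. The identity $t_0=0$ reads $(1-c)a_0a_1+\tau_1-a_0\beta=0$, that is,
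\begin{equation}\label{tau1}
\tau_1=2a_1b .
\end{equation}

\begin{lemma}\label{lem-tau}
If $\alpha\in(1/3,1]$, then $\tau_k\ge2a_1\sum_{n\ge k}a_n^2$ for all $k\ge1$.
\end{lemma}

\begin{proof}
We have $\frac\alpha2a_2\le(2^\alpha-1)a_2\le(\omega+2^\alpha)a_2=(u^2)_2\le b$. By \eqref{split}, it follows that $\sum_{n\ge2}\varepsilon_na_na_{n-1}\le a_1b$. Hence \eqref{tau1} gives
\[
\sum_{n\ge2}a_{n-1}^2\big[(\theta_n^*-\omega)\rho_{n-1}-2a_1\big]\ge0 .
\]
Since $\theta_n^*$ and $\rho_{n-1}$ are nondecreasing, the bracket remains positive once it is positive. Therefore every tail of this series is nonnegative, and the lemma follows from $\theta_n\ge\theta_n^*$.
\end{proof}

\begin{lemma}\label{lem-kernel}
If $v$ has zero mean and $\Pi_0\cH v=0$, then $v$ is a multiple of $u'$.
\end{lemma}

\begin{proof}
By \eqref{odd}, we may assume that $v$ is even and must show that $v=0$. The function $v$ is smooth and satisfies
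\begin{equation}\label{orth}
\langle\cH v,v\rangle=0,\qquad \langle v,u^2\rangle=-\langle\cH v,u\rangle=0 .
\end{equation}

Let $\alpha\ge1$. Then $c>1$ by Corollary \ref{cor-range}. Since $\langle\cH u,u\rangle=-\langle u^2,u\rangle<0$, a nonzero $v$ would span with $u$ a two-dimensional space of even functions on which $\cH\le0$. This contradicts Theorem \ref{gap}.

Let $\alpha<1$. We apply Lemma \ref{lem-comp} with $\tilde a_0=a_1$, so that $\tilde m_n=\omega+2a_1+|n|^\alpha$, and with
\[
\xi:=\zeta+4a_1-2(a_0+\eta)\cos x,\qquad \eta:=a_1\frac{2b-\beta}{\beta+2a_1^2}.
\]
Since $\beta\le b-a_1^2$, we have $\eta\ge a_1$. The coefficients of $\xi$ are $\xi_0=0$, $\xi_1=-5a_2-\eta$, and $\xi_n=\zeta_n$ for $n\ge2$. The algebraic identity \eqref{tail}, with $\omega+2a_1$ in place of $c$, and Lemma \ref{lem-tau} give
\[
h_k=(3k+2)\tilde m_ka_ka_{k+1}+\tau_k-2a_1\sum_{n>k}a_na_{n-1}>0,\qquad k\ge1 .
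\]
Furthermore, $\tilde m_1a_1=\beta+2a_1^2$, so that
\[
h_0=h_1+\tilde m_1a_1\xi_1=\tau_1-a_1\beta-\eta(\beta+2a_1^2)=0
\]
by \eqref{tau1}. In particular, $\sum_{n\in\Z}\tilde B_n\xi_n=2h_0=0$. By \eqref{Hzeta},
\[
(\cH\xi)_n=(\theta_n-\omega+2\eta)a_{n-1}+(\theta_{n+1}-\omega+2\eta)a_{n+1}-8a_1a_n,\qquad n\ge2 .
\]
Using $\eta\ge a_1$, the convexity $a_{n-1}+a_{n+1}\ge2a_n$, and Lemma \ref{lem-tau}, we obtain
\[
\gamma_k\ge\tau_k+\tau_{k+1}-4a_1\sum_{n>k}a_n^2\ge2a_1a_k^2>0,\qquad k\ge1 .
\]

Now let $f_n=v_n/\tilde a_n$, so that $f_0=0$. Changing the sign of $v$ if necessary, we may assume that $g_0=f_1\le0$. By \eqref{frame}, $(Pf)_n=\frac12f_n$ for $n\ge1$. Since $h_0=0$, Lemma \ref{lem-comp} applies with $\lambda=1/2$ and gives $g_k\le0$ for all $k\ge0$. Thus $v_n\le0$ for all $n$, and \eqref{orth} forces $v=0$.
\end{proof}

It remains to prove uniqueness and smooth dependence. By \eqref{bbeta} and the second Fourier mode of \eqref{zero},
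\[
2a_2\le\omega+1,\qquad a_1^2\le(\omega+2^\alpha)a_2,\qquad b\le2a_1^2+(\omega+1)a_1 .
\]
By Lemma \ref{lem-theta}, $\theta_n\ge C^{-1}n^\alpha$. Hence \eqref{tau1} shows that single-lobe solutions are bounded in $H^{\alpha/2}$ for bounded $\omega$, and tend to zero as $\omega\to-1$. For $\omega$ in a compact subset of $(-1,\infty)$, the equation $u=(\omega+D^\alpha)^{-1}\Pi_0u^2$ shows, as in \eqref{smooth}, that they stay away from zero and form a compact set in every $H^s$.

By Lemma \ref{lem-kernel} and the implicit function theorem, each of them lies on a locally unique smooth branch of even solutions parametrized by $\omega$. The nearby solutions are single-lobe. Indeed, the second odd eigenvalue of $\cH$ remains positive, so that $u'$ remains the lowest odd eigenfunction, and $a_1$ remains positive. The number of single-lobe solutions is therefore finite and independent of $\omega\in(-1,\infty)$. It is at least one by Theorem \ref{main1} and \eqref{bbeta}.

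By the Crandall--Rabinowitz theorem on bifurcation from a simple eigenvalue, the small nonzero even solutions with $\omega$ near $-1$ lie on one analytic curve parametrized by $a_1$. The first two Fourier modes give $\omega+1=2a_1^2/(2^\alpha-1)+\mathcal O(a_1^4)$ on this curve. For each such $\omega$, only one of these solutions has $a_1>0$. Hence the number is one. \qed

\section{Proof of Theorem \ref{main3}}\label{sec5}

\begin{lemma}\label{lem-sign}
If $\alpha\le1$, then every single-lobe wave satisfies $\langle\cL_-\psi',\psi'\rangle>0$.
\end{lemma}

\begin{proof}
Let $d_k:=a_k-\rho_1a_{k-1}$. By Lemma \ref{lem-pos} and Corollary \ref{cor-moment}, $d_k\ge0$ for all $k\ne1$. Using $m_2-2m_1\le-m_0$, we get
\[
0\le\sum_{k+l=2}d_kd_l=(m_2-2m_1)a_2+\rho_1^2m_0a_0\le m_0(\rho_1^2a_0-a_2).
\]
Thus $\rho_0\le\rho_1$. The whole sequence $(\rho_n)_{n\ge0}$ is then nondecreasing, so that $a_0a_{k+l}\ge a_ka_l$ for $k,l\ge1$.

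Since $\cH=\cL_--2\phi$, we have $\langle\cL_-\psi',\psi'\rangle=2\langle\phi\psi',\psi'\rangle$. The mean value of $\phi$ is $a_0-c$, and $a_0(c-a_0)=2\sum_{l\ge1}a_l^2$. Therefore
\[
a_0\langle\phi\psi',\psi'\rangle=2\sum_{k,l\ge1}a_ka_l\big[(k^2+kl+l^2)a_0a_{k+l}-(k^2+l^2)a_ka_l\big]\ge2\Big(\sum_{k\ge1}ka_k^2\Big)^2>0 .\qedhere
\]
\end{proof}

On odd functions, the derivative of the stabilizing factor vanishes, and the linearization of the unshifted method at $\phi$ is $2\cL_-^{-1}(\phi\,\cdot)=\mathrm{Id}-\cL_-^{-1}\cH$. Consider the lowest odd eigenvalue of $\cH+t\cL_-$ for $t\ge0$. By \eqref{odd}, it is simple and equal to zero at $t=0$. By Lemma \ref{lem-sign}, it is positive for small $t>0$. It is negative for large $t$, because $\cL_-\sin x=(1-c)\sin x$. Hence $(\cH+t\cL_-)v=0$ for some $t>0$ and some odd $v\ne0$, and $1+t$ is an eigenvalue of the linearization. \qed

\end{document}
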